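\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathbf{v}}

\begin{document}
\title{On the EKR-module Property of Primitive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transitive group has the \emph{EKR-module property} if the characteristic vector of each maximum intersecting set lies in the span of the characteristic vectors of cosets of point stabilizers. Li and Pantangi proved this property for groups with a regular normal subgroup, and for primitive groups of rank $3$ that are not almost simple. We prove a common extension of these results, which covers all primitive product actions with $2$-transitive components and large classes of diagonal groups. It follows that rank $3$ can be replaced by rank at most $5$, which is optimal. We also show that the property fails for a primitive diagonal action of $\PSL(2,11)\wr C_5$, and that it holds throughout exactly four of the eight O'Nan--Scott types. Finally, we show that the theorem of Li and Pantangi on nilpotent groups of class $2$ does not extend to class $3$.
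\end{abstract}

\maketitle

\section{Introduction}

The Erd\H{o}s--Ko--Rado (EKR) theorem \cite{EKR} describes the largest families of pairwise intersecting $k$-subsets of an $n$-set. Deza and Frankl \cite{DF} found the corresponding bound for permutations, and the families attaining it were determined by Cameron and Ku \cite{CK} and by Larose and Malvenuto \cite{LM}. The same questions can be asked in any finite transitive group; see \cite{GM} for an account.

Let $G$ be a finite group acting transitively on $\Omega$, with point stabilizer $H$. An element fixing no point is a \emph{derangement}. A set $S\subseteq G$ is \emph{intersecting} if $S^{-1}S$ contains no derangement, and \emph{maximum} if no intersecting set is larger. The sets $\{g\in G: g\beta=\alpha\}$, with $\alpha,\beta\in\Omega$, are the \emph{canonical} intersecting sets. We write $\ch_S=\sum_{s\in S}s\in\mathbb{C}G$, and call $\ch_S$ a \emph{canonical vector} when $S$ is canonical.

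\begin{definition}
The group $G$ has the \emph{EKR property} if its maximum intersecting sets have size $|H|$, and the \emph{strict-EKR property} if they are all canonical. It has the \emph{EKR-module property} if $\ch_S$ is a linear combination of canonical vectors for every maximum intersecting set $S$.
\end{definition}

The last notion is due to Meagher \cite{M}. Every $2$-transitive group has the EKR property, by Meagher, Spiga and Tiep \cite{MST}, and the EKR-module property, by Meagher and Sin \cite{MS} with a correction by Pantangi \cite{Pan}. Li and Pantangi \cite[Theorems 1.6, 1.7 and 1.9]{LP} then established the EKR-module property for
\begin{enumerate}[(A)]
\item groups with a regular normal subgroup;
\item primitive groups of rank $3$ that are not almost simple;
\item all transitive actions of nilpotent groups of class $2$.
\end{enumerate}
In the notation of \cite{PS} for the O'Nan--Scott types, (A) covers the primitive groups of types HA, HS, HC and TW. It leaves the almost simple (AS), product action (PA), simple diagonal (SD) and compound diagonal (CD) types. The following example limits how far (B) can be extended.

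\begin{example}\label{ex:6}
Let $S_5$ act on the set $\Delta$ of $2$-subsets of a $5$-set. By \cite[Example 1.4]{LP}, this action has a regular subset and fails the EKR-module property, the subgroup $A_4$ being a maximum intersecting set. Now $G=S_5\wr S_2$ is primitive of rank $6$ on $\Delta^2$. It also has a regular subset, and so has the EKR property. The subgroup $K=A_4\wr S_2$ is intersecting and has the order of a point stabilizer $H$. The linear character $(x,y)\sigma\mapsto\mathrm{sgn}(xy)$ is trivial on $K$ but not on $H$. It therefore annihilates every canonical vector but not $\ch_K$, and $G$ fails the EKR-module property.
\end{example}

\subsection{Main Results}
Let $T$ be a non-abelian finite simple group, identified with $\mathrm{Inn}(T)$, and let $k\geq2$. The full diagonal group
\[W(T,k)=\{(x_1,\dots,x_k)\sigma\in\Aut(T)\wr S_k:\ Tx_1=\dots=Tx_k\}\]
acts on the cosets of $\{(y,\dots,y)\sigma: y\in\Aut(T),\ \sigma\in S_k\}$. If $T^k\leq L\leq W(T,k)$, the image $P$ of $L$ in $S_k$ is the \emph{top group} of $L$. The primitive groups of type SD are the groups $L$ for which $P$ is primitive. We denote by $P^*$ the subgroup generated by the involutions of $P$.

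\begin{theorem}\label{main}
Let $M$ be a transitive normal subgroup of $L\leq\Sym(\Delta)$, let $\ell\geq1$, and let $M^\ell\leq G\leq L\wr S_\ell$ act on $\Delta^\ell$ in product action. Then $G$ has the EKR and EKR-module properties in each of the following cases.
\begin{enumerate}[{\rm(a)}]
\item $M$ is regular.
\item $L$ is $2$-transitive and $M$ is its socle.
\item $M=T^2$ and $L\leq W(T,2)$.
\item $L$ is primitive of type SD, its top group $P$ has even order, $M$ is the preimage of $P^*$ in $L$, and at least one of the following holds: $P$ is affine, $P^*$ is primitive, or $P/P^*$ is abelian.
\end{enumerate}
\end{theorem}

Case (a) is (A). Case (b) contains the product action case of (B), which is treated in \cite{LP} by computing with the characters of $L\wr S_2$. Case (c) covers all primitive groups of types SD and CD with $k=2$. Case (d), with $\ell=1$ and $G=L$, applies whenever $P$ is $2$-transitive, has a non-abelian primitive socle, or has even order and is solvable or of prime degree. From Theorem~\ref{main} we obtain the optimal form of (B).

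\begin{theorem}\label{rank}
A primitive group of rank at most $5$ either has the EKR-module property or is almost simple. This is false for rank $6$.
\end{theorem}

For many diagonal groups, including $W(T,k)$ itself, we determine all maximum intersecting sets.

\begin{theorem}\label{strict}
Let $T^k\leq G\leq W(T,k)$. If the top group of $G$ is transitive and generated by involutions, then $G$ has the strict-EKR property.
\end{theorem}

These results might suggest that every primitive diagonal group has the EKR-module property. This is not so, and the parity condition in Theorem~\ref{main}(d) cannot be dropped.

\begin{theorem}\label{counter}
For every $j\geq0$, the group $\PSL(2,11)\wr C_{5^{j+1}}$ has a primitive action with the EKR property but without the EKR-module property. This action is of type SD if $j=0$, and of type CD if $j\geq1$.
\end{theorem}

Together with (A) and Example~\ref{ex:6}, this gives the following.

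\begin{cor}
The O'Nan--Scott types all of whose members have the EKR-module property are exactly HA, HS, HC and TW.
\end{cor}

Our last result shows that (C) is optimal.

\begin{theorem}\label{nil}
For every prime $p$, there is a group of order $p^6$ and class $3$ with a transitive action of degree $p^3$ that fails the EKR-module property.
\end{theorem}

We do not classify the almost simple groups of small rank with the EKR-module property. Nor do we decide whether even order of the top group suffices in Theorem~\ref{main}(d) without the three further alternatives. Theorems~\ref{main}--\ref{strict} depend on the classification of finite simple groups.

\section{EKR-module property and class distributions.}

Groups act on the left, and $\pi(g)$ is the number of fixed points of $g$. For a complex representation $\rho$ and a subset $S$, we put $\rho(S)=\sum_{s\in S}\rho(s)$. For a subgroup $H$, we have $\rho(H)=0$ exactly when $H$ fixes no non-zero vector. The first lemma restates \cite[Lemma 2.4]{LP}.

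\begin{lemma}\label{crit}
Let $G$ be transitive with point stabilizer $H$, and let $S\subseteq G$. Then $\ch_S$ is a linear combination of canonical vectors if and only if $\rho(S)=0$ for every representation $\rho$ with $\rho(H)=0$.
\end{lemma}

A group with a regular subset has the EKR property \cite{AM}. We also use the following standard observation; see \cite[Lemma 3.3]{MST}.

\begin{lemma}\label{cosets}
If $G$ has a transitive subgroup $N$ with the EKR property, then $G$ has the EKR property. Moreover, a maximum intersecting set $S$ of $G$ meets each coset $gN$ in a translate of a maximum intersecting set of $N$.
\end{lemma}
\begin{proof}
Each set $g^{-1}S\cap N$ is intersecting, so has size at most $|N|/|\Omega|$. Summing over the cosets gives $|S|\leq|G|/|\Omega|$, and equality forces equality in each coset.
\end{proof}

Let $g=(x_1,\dots,x_\ell)\sigma\in L\wr S_\ell$. For each cycle $Z$ of $\sigma$, fix a starting point $i\in Z$ and form the \emph{cycle product}
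\[g_Z=x_ix_{\sigma^{-1}(i)}\cdots x_{\sigma^{1-|Z|}(i)}.\]
Fixed points of $\sigma$ count as cycles. We need two elementary facts.
\begin{enumerate}[(W1)]
\item In product action, $g$ fixes a point if and only if every $g_Z$ does.
\item If $M\unlhd L$, two elements of the same coset of $M^\ell$ are $M^\ell$-conjugate if and only if their corresponding cycle products are $M$-conjugate.
\end{enumerate}
Both follow by solving for the coordinates of the fixed point, or of the conjugating element, successively around each cycle.

\begin{definition}
Let $M$ be a transitive normal subgroup of $L\leq\Sym(\Delta)$, and let $\delta\in\Delta$. A \emph{piece} is a set $xX$, where $x\in L$ and $X$ is a maximum intersecting set of $M$. It is \emph{canonical} if $X$ is canonical.

A random element $x$ of a coset $C$ of $M$ is \emph{balanced} if its $M$-conjugacy class is distributed as that of a uniform element of $C_\delta=C\cap L_\delta$. Equivalently, for every $c\in C$ the class $c^M$ occurs with probability $|c^M|\pi(c)/|M|$.

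The pair $(L,M)$ is \emph{balanced} if $M$ has the EKR property and the following holds. Whenever $r\geq2$ and $X_1,\dots,X_r$ are pieces whose product contains no derangement, the product $x_1\cdots x_r$ of independent uniform elements $x_i\in X_i$ is balanced.
\end{definition}

Inverses of pieces, and their left and right translates by elements of $L$, are again pieces.

\begin{prop}\label{transfer}
If $(L,M)$ is balanced and $M^\ell\leq G\leq L\wr S_\ell$, then $G$ has the EKR and EKR-module properties on $\Delta^\ell$.
\end{prop}
\begin{proof}
Put $N=M^\ell$, and let $H$ be the stabilizer in $G$ of $(\delta,\dots,\delta)$. A subset of $N$ is intersecting if and only if each of its $\ell$ projections is. Hence $N$ has the EKR property, and its maximum intersecting sets are products of maximum intersecting sets of $M$ (compare \cite{AM}). By Lemma~\ref{cosets}, $G$ has the EKR property, and a maximum intersecting set $S$ meets each coset of $N$ in a set $(X_1\times\dots\times X_\ell)\sigma$ in which the $X_i$ are pieces.

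Fix two cosets of $N$, not necessarily distinct, and choose $s$ and $t$ independently and uniformly from their intersections with $S$. The cycle products of $s^{-1}t$ are independent. Each is a product of at least two independent uniform elements of pieces, and by (W1) it is never a derangement. So each cycle product is balanced. For a uniform element of $H\cap Ns^{-1}t$, the cycle products are also independent and balanced. By (W2), the $N$-classes of these two random elements have the same distribution.

Averaging over the pairs of cosets, we obtain
\[\frac1{|S|^2}\sum_{s,t\in S}\chi(s^{-1}t)=\frac1{|H|}\sum_{h\in H}\chi(h)\]
for every class function $\chi$ of $G$. Let $\chi$ be the character of a unitary representation $\rho$ with $\rho(H)=0$. Then $\tr(\rho(S)^\dagger\rho(S))=0$, so $\rho(S)=0$, and Lemma~\ref{crit} applies.
\end{proof}

\section{Regular and 2-transitive components.}

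\begin{prop}\label{ab}
The pair $(L,M)$ is balanced in cases {\rm(a)} and {\rm(b)} of Theorem~\ref{main}.
\end{prop}
\begin{proof}
Suppose that $M$ is regular. For each coset $C$, the set $C_\delta$ is a singleton, and every non-derangement in $C$ is $M$-conjugate to its element. This proves (a).

In case (b), the socle $M$ is regular or $2$-transitive, unless $M=\PSL(2,8)$ and $L=\mathrm{P\Gamma L}(2,8)$ have degree $28$; see \cite[Table 7.4]{Cam}. If $M$ is $2$-transitive, it has the EKR and EKR-module properties by \cite{MST,MS,Pan}.

We check the same for the exceptional group $M$, using \cite{Atlas}. Its derangements are its $216$ elements of order $7$, and $\pi=1+\chi_1+\chi_2+\chi_3$ with $\chi_j(1)=9$. On the non-identity elements of a subgroup of order $7$ we have $\chi_j=\xi^j+\xi^{-j}$, where $\xi$ is a faithful linear character of that subgroup. The other non-trivial irreducible characters have degree $7$ or $8$, and take the value $0$ or $1$, respectively, on the derangements. The derangement graph thus has eigenvalues $216,27,0,-8$, with $-8$ afforded only by the $\chi_j$. The ratio bound equals $504\cdot8/224=18=|M_\delta|$, and both properties follow from \cite[Theorem 3.4]{LP}.

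Now let $X_1\cdots X_r$ be a product of pieces that lies in a coset $C$ and contains no derangement. Let $R$ be the permutation representation of $L$. By the EKR-module property, the indicator function of $X_1$ has the form $x\mapsto\tr(BR(x))$ on its coset, for some matrix $B$. The probability mass function of $x_1\cdots x_r$ is a linear combination of right translates of this function, so it has the same form on $C$. Its average under conjugation by $M$ is therefore
\[f(c)=\tr(AR(c))\qquad(c\in C),\]
where $A$ commutes with $R(M)$. The function $f$ vanishes on the derangements in $C$. It suffices to show that $f$ is proportional to $\pi$ on $C$.

If $M$ is $2$-transitive, then $A$ is a combination of the identity and all-one matrices, so $f=\lambda\pi+\mu$. If $C$ contains a derangement, then $\mu=0$. Otherwise $\pi=1$ on $C$, since $\pi$ has mean $1$ on $C$. In both cases we are done.

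Let $M=\PSL(2,8)$. Then $A$ is scalar on each constituent of $R|_M$. If $C\neq M$, the elements of $C$ permute the three $9$-dimensional constituents cyclically, so $f$ and $\pi$ are both constant on $C$. If $C=M$, then $f=\mu+\sum_j\lambda_j\chi_j$. Hence $\mu+\sum_j\lambda_j(\xi^j+\xi^{-j})$ vanishes off the identity of a group of order $7$. It is thus a multiple of the regular character, and $\lambda_1=\lambda_2=\lambda_3=\mu$.
\end{proof}

\section{Intersecting sets in diagonal groups.}

In this section $W=W(T,k)$ and $N=T^k$, and pieces are taken with respect to $(W,N)$. For $y\in\Aut(T)$ put $y^*=(y,\dots,y)$. Let $\delta$ be the point with stabilizer $\{y^*\sigma\}$, and let $D=N_\delta=\{t^*:t\in T\}$. The subgroup $T^{k-1}\times1$ is regular, so $N$ has the EKR property.

For $g=(x_i)\sigma\in W$, we call $\sigma$ the \emph{top} of $g$ and $E=Tx_1$ its \emph{outer coset}. We write $\sim$ for $T$-conjugacy in $\Aut(T)$. Since $N$ is transitive, $g$ fixes a point if and only if it is $N$-conjugate to $y^*\sigma$ for some $y\in E$. By (W2), this conjugacy amounts to
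\begin{equation}\label{fix}
g_Z\sim y^{|Z|}\quad\text{for every cycle $Z$ of $\sigma$}.
\end{equation}

\subsection{Cosets of simple groups}
For a coset $E$ of $T$ in $\Aut(T)$, put $Q(E)=\{y^2:y\in E\}$.

\begin{lemma}\label{simple}
Let $E$ be a coset of $T$ in $\Aut(T)$.
\begin{enumerate}[{\rm(i)}]
\item Let $F$ be a non-constant function on $E$ that is invariant under conjugation by $T$. If $e\in T$ and $F(ey)=F(y)$ for all $y\in E$, then $e=1$.
\item $E$ is not a single $T$-class, and $1<|Q(E)|<|T|$.
\item If $E$ has $2$-power order in $\Out(T)$, then $Q(E)$ is not a single $T$-class.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The elements $e$ with this property form a proper normal subgroup of $T$.

(ii) By \cite[Lemma 12.1]{FGS}, $T$ has an $\Aut(T)$-invariant class of involutions. So some $y\in E$ centralizes an involution $t\in T$. The class of $y$ is then smaller than $E$, and $(yt)^2=y^2$ gives $|Q(E)|<|T|$. If $|Q(E)|=1$, then $y$ inverts every element of $T$, which is impossible as $T$ is non-abelian.

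(iii) Suppose that $Q(E)$ is a single class, and let $y\in E$. Then $y^2$ has $|T|/|Q(E)|=|C_T(y^2)|$ square roots in $E$. They all lie in $yC_T(y^2)$, so they fill this set, and $y$ inverts $C_T(y^2)$. Hence $C_T(y)$ has exponent at most $2$ for every $y\in E$. To reach a contradiction, it suffices to find an $E$-invariant class of elements of order greater than $2$ in $T$. We use \cite{Atlas} and \cite{GLS}.

If $|\Out(T)|$ is odd, then $E=T$ and any class of elements of odd prime order will do. This covers the Suzuki and Ree groups. The groups $A_n$ with $n\neq6$, the sporadic groups and the Tits group have an $\Aut(T)$-invariant class of elements of order $3$. For $B_2(2^f)$ with $f>1$, $F_4(2^f)$ and $G_2(3^f)$, the group $\Out(T)$ is generated by an automorphism centralizing ${}^2B_2(2)$, ${}^2F_4(2)$ and ${}^2G_2(3)$, respectively.

Let $T=\PSL(2,q)$ with $q$ odd. There is a single class of elements of order $3$ if $3\nmid q$, and a single class of elements of order $4$ if $q$ is a power of $9$. If $q$ is an odd power of $3$, then $E\subseteq\mathrm{PGL}(2,q)$ fixes every semisimple class.

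In each remaining group of Lie type, the subgroups $\SL(2,q)$ generated by two opposite long root subgroups form an $\Aut(T)$-invariant $T$-class. The group $\SL(2,q)$ has a single class of elements of order $4$ if $q$ is odd, and of order $3$ if $q$ is even.
\end{proof}

The next lemma is where the involutions of the top group enter.

\begin{lemma}\label{link}
Let $h=(x_i)\sigma\in W$ have outer coset $E$, and suppose that $hD$ contains no derangement.
\begin{enumerate}[{\rm(i)}]
\item If $\{i,j\}$ is a $2$-cycle of $\sigma$, then $x_i=x_j$.
\item Let $Z,Z'$ be cycles of $\sigma$ whose lengths divide $q$, with $x_i=x$ on $Z$ and $x_i=x'$ on $Z'$. If the $q$-th powers of the elements of $E$ are not all $T$-conjugate, then $x=x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements of $hD$ are $(x_it)\sigma$ with $t\in T$. In (i), taking $i$ as the starting point, \eqref{fix} gives
\[x_ix_j^{-1}(x_jt)^2=x_itx_jt\in Q(E)\qquad\text{for all }t\in T.\]
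Thus $x_ix_j^{-1}Q(E)=Q(E)$. By Lemma~\ref{simple}(ii), $Q(E)$ is a proper non-empty subset of a coset of $T$, so Lemma~\ref{simple}(i) gives $x_i=x_j$.

In (ii), \eqref{fix} gives $(xt)^q\sim(x't)^q$ for all $t\in T$. Apply Lemma~\ref{simple}(i) with $e=x'x^{-1}$ and with $F(y)$ the class of $y^q$.
\end{proof}

\begin{cor}\label{max}
Suppose that $Y=\{g\in Nh:g\beta=\alpha\}$ contains no derangement. Then $\alpha=\beta$ in each of the following cases:
\begin{enumerate}[{\rm(i)}]
\item $h$ has trivial top;
\item $k=2$ and $h$ has non-trivial top;
\item the top of $h$ is an involution and its outer coset has $2$-power order.
\end{enumerate}
\end{cor}
\begin{proof}
Conjugating by $N$, we may assume that $\beta=\delta$ and $Y=hD$, where $h=(x_i)\sigma$. It suffices to show that all the $x_i$ are equal. In case (i) use Lemma~\ref{link}(ii) with $q=1$, which applies by Lemma~\ref{simple}(ii). In case (ii) use Lemma~\ref{link}(i). In case (iii) use Lemma~\ref{link}(i), and then Lemma~\ref{link}(ii) with $q=2$, which applies by Lemma~\ref{simple}(iii).
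\end{proof}

\subsection{The pieces}
We need two known results. First, every permutation $\varphi$ of $T$ satisfying
\begin{equation}\label{iso}
\varphi(s)^{-1}\varphi(t)\sim s^{-1}t\qquad\text{for all }s,t\in T
\end{equation}
has the form $\varphi(t)=a\gamma t^{\epsilon}\gamma^{-1}$, with $a\in T$, $\gamma\in\Aut(T)$ and $\epsilon=\pm1$. In other words, the $2$-closure of $T\times T$ acting on $T$ lies in $W(T,2)$; see Ponomarenko and Vasil'ev \cite{PV}. Second, an automorphism of $T$ fixing every conjugacy class is inner, by Feit and Seitz \cite[Theorem C]{FS}.

\begin{lemma}\label{pieces}
Every maximum intersecting set of $N$ has the form
\[X=\{(\varphi_1(t),\dots,\varphi_k(t)):t\in T\},\]
where $\varphi_1$ is the identity and each $\varphi_i$ is of one of two kinds:
\begin{enumerate}[{\rm(I)}]
\item $t\mapsto btc$, with $b,c\in T$;
\item $t\mapsto bt^{-1}c$, with $b,c\in\Aut(T)$, $bc\in T$, and $bt^{-1}b^{-1}\sim t$ for all $t\in T$.
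\end{enumerate}
The coset $Tb$ is the same for all maps of kind {\rm(II)}. The set $X$ is canonical if and only if all the $\varphi_i$ are of kind {\rm(I)}.
\end{lemma}
\begin{proof}
By \eqref{fix}, the non-derangements of $N$ are the tuples of conjugate elements. Hence distinct elements of $X$ differ in every coordinate. Since $|X|=|T|$, the set $X$ has the displayed form, with permutations $\varphi_i$ satisfying \eqref{iso}.

Write $\varphi_i(t)=a\gamma t^\epsilon\gamma^{-1}$. Taking $s=1$ in \eqref{iso} gives $\gamma t^\epsilon\gamma^{-1}\sim t$ for all $t$. If $\epsilon=1$, then $\gamma$ is inner and $\varphi_i$ is of kind (I). If $\epsilon=-1$, then $\varphi_i$ is of kind (II), and any two automorphisms that invert all classes differ by an inner one. The last assertion holds because the canonical sets of $N$ are the two-sided translates of $D$.
\end{proof}

\begin{lemma}\label{two}
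Let $k=2$ and $r\geq2$. Suppose that a product $X_1\cdots X_r$ of pieces has non-trivial top and contains no derangement. Then every $X_j$ is canonical. Moreover, for each $g\in X_2\cdots X_r$, the set $X_1g$ consists of all elements of its coset of $N$ that fix a certain point.
\end{lemma}
\begin{proof}
Assume first that no $X_j$ is canonical. Absorbing fixed elements of $X_3,\dots,X_r$ into $X_2$, we may take $r=2$. As $W=NW_\delta$, we can write $X_1X_2=Y_1Y_2\,\theta^*(1\,2)$, where $\theta\in\Aut(T)$ and $Y_1,Y_2$ are non-canonical maximum intersecting sets of $N$. By Lemma~\ref{pieces},
\[Y_1=\{(s,bs^{-1}c):s\in T\},\qquad Y_2=\{(t,b't^{-1}c'):t\in T\},\]
with both maps of kind (II), and $cb'\in T$. Put $E=T\theta$ and $Q=Q(E)$. By \eqref{fix},
\[w=st\theta\,bs^{-1}c\,b't^{-1}c'\theta\in Q\qquad\text{for all }s,t\in T.\]

Put $f=cb'\theta b\in Eb$, and substitute $v=t\theta b$ and $s=fnv^{-1}$. Then $(n,v)$ runs over $T\times Eb$, and
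\[w=svs^{-1}fv^{-1}c'\theta=f\,(nvn^{-1}v^{-1})\,c'\theta.\]
Since $bn^{-1}b^{-1}\sim n$, for each $n$ we have $\{vn^{-1}v^{-1}:v\in Eb\}=\{yny^{-1}:y\in E\}$. The bracketed factor therefore runs over all elements $nyny^{-1}=(ny)^2y^{-2}$, that is, over $QQ^{-1}$. Hence $|QQ^{-1}|\leq|Q|$, and so $q_1Q^{-1}=q_2Q^{-1}$ for all $q_1,q_2\in Q$. Lemma~\ref{simple}(i), applied to the indicator function of $Q^{-1}$, gives $q_1=q_2$. This contradicts $|Q|>1$.

So some $X_j$ is canonical; say its elements map $\beta$ to $\alpha$. Let $g$ lie in the product $X_{j+1}\cdots X_rX_1\cdots X_{j-1}$. The elements of $X_jg$ are conjugates of elements of $X_1\cdots X_r$, so none is a derangement. By Corollary~\ref{max}(ii), we have $g^{-1}\beta=\alpha$. Fixing all factors of $g$ but one, we see that each other $X_i$ lies in a canonical piece, and so equals it. We may therefore take $j=1$, and then $X_1g$ is the stabilizer of $\alpha$ in its coset.
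\end{proof}

\subsection{Proof of Theorem~\ref{strict}}
Let $P$ be the top group of $G$, and let $S$ be a maximum intersecting set. By Lemma~\ref{cosets}, $S$ meets each coset of $N$ in a piece. We first show that these pieces are canonical.

Write $S\cap gN=gX$, with $X$ as in Lemma~\ref{pieces}. Let $\{i,j\}$ be a $2$-cycle of an involution $\sigma\in P$. Choose $h\in G$ with top $\sigma$, and write $S\cap ghN=gY$. Then $X^{-1}Y$ contains no derangement. Restriction to the coordinates $i,j$ is a homomorphism $N\langle h\rangle\to W(T,2)$. It preserves non-derangements by \eqref{fix}, and pieces by Lemma~\ref{pieces}. By Lemma~\ref{two}, the image of $X$ is canonical. So if $\varphi_i$ is of kind (I), then so is $\varphi_j$. Since $P$ is transitive and generated by involutions, these $2$-cycles form a connected graph on the coordinates. Hence all the $\varphi_i$ are of kind (I), and $X$ is canonical.

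Every involution of $P$ is the top of a $2$-element of $G$. So $G$ is generated by elements $h$ as in Corollary~\ref{max}(i) and (iii). Take such an $h$, and suppose that
\[X=S\cap gN=\{x\in gN:x\beta=\alpha\}.\]
For $y\in S\cap ghN$, the set $X^{-1}y=\{x\in Nh:x(y^{-1}\alpha)=\beta\}$ contains no derangement. By Corollary~\ref{max}, we get $y\beta=\alpha$. Thus $S\cap ghN$ is the canonical piece for the same points $\beta,\alpha$. By induction on word length, every element of $S$ maps $\beta$ to $\alpha$.\qed

\section{Proofs of Theorems~\ref{main} and~\ref{rank}.}

We keep the notation of the previous section.

\subsection{Proof of Theorem~\ref{main}}
By Propositions~\ref{transfer} and~\ref{ab}, it remains to show that $(L,M)$ is balanced in cases (c) and (d).

In case (c), consider a product of pieces containing no derangement. If its top is non-trivial, Lemma~\ref{two} shows that $x_1\cdots x_r$ is balanced even after conditioning on $x_2,\dots,x_r$. If its top is trivial, then $x_1\cdots x_r=(y,y')$ is $N$-conjugate to $(y,y)$. Here $y$ is uniform on its coset of $T$, by Lemma~\ref{pieces}. So the product is again balanced.

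Now consider case (d). The group $P^*$ is a non-trivial normal subgroup of a primitive group, so it is transitive. By Theorem~\ref{strict}, all pieces for $(L,M)$ are canonical. Condition on $x_2,\dots,x_r$ and conjugate by an element of $N$. It then suffices to prove the following: if $C$ is a coset of $M$ in $L$, if $n=(n_i)\in N$, and if $nC_\delta$ contains no derangement, then a uniform element of $nC_\delta$ is balanced.

The set $C_\delta$ is a disjoint union of sets $y^*\sigma D$, where the tops $\sigma$ run over a coset $\Sigma$ of $P^*$. Lemma~\ref{link} applies to each of the elements $(n_iy)\sigma$. Fix one such element, and put $E=Ty$. It is enough to show that
\begin{equation}\label{goal}
\text{$ny^*\sigma D$ and $y^*\sigma D$ have the same distribution of $N$-classes.}
\end{equation}
We first note that \eqref{goal} holds if there is a $\sigma$-invariant set $B$ of coordinates such that
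\begin{enumerate}[(B1)]
\item $n_i$ has a constant value $m$ on $B$;
\item the length of each cycle of $\sigma$ is a multiple of the length of some cycle in $B$.
\end{enumerate}
Indeed, let $t\in T$, and let $y_0\in E$ satisfy \eqref{fix} for $g=(n_iyt)\sigma$. For the cycles $Z$ in $B$ we have $y_0^{|Z|}\sim(myt)^{|Z|}$, and by (B2) this extends to all cycles. Hence $g$ is $N$-conjugate to $(myt)^*\sigma$. As $myt$ is uniform on $E$, this gives \eqref{goal}.

\smallskip
\emph{Case 1: $P^*$ is primitive or $P/P^*$ is abelian.}
Join two distinct coordinates if some element of $\Sigma$ fixes both. This graph is invariant under $P^*$, and under $P$ if $P/P^*$ is abelian. By primitivity, it is either connected or has no edges.

By Lemma~\ref{link}(ii) with $q=1$, we have $n_i=n_j$ for every edge $\{i,j\}$. So if the graph is connected, we can take $B$ to be the set of all coordinates. If it has no edges, every element of $\Sigma$ fixes at most one coordinate. Since $P^*$ is transitive, the mean number of fixed coordinates over $\Sigma$ is $1$. Thus $\sigma$ fixes a coordinate $i$, and we take $B=\{i\}$.

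\smallskip
\emph{Case 2: $P$ is affine.}
Identify the coordinates with a vector space $V$ over $\F_p$. The group $K=L\cap S_k$ is normal in $P$. If $K=1$, then $L/N$ embeds in $\Out(T)$, so $P$ is a section of $\Out(T)$. Chief factors of subgroups of $\Out(T)$ have prime order or order $4$, by the known structure of this group \cite[\S2.5]{GLS}. So $k$ is prime, or $P$ is $A_4$ or $S_4$, and Case~1 applies. We may therefore assume that $K\neq1$. Then $K$ and $P^*$ both contain all translations. Consequently $y^*\tau\in C_\delta$ for every affine map $\tau$ with the same linear part $A$ as $\sigma$.

Write $V=V_1\oplus V_2$, where $A-1$ is nilpotent on $V_1$ and invertible on $V_2$. The map induced by $\sigma$ on $V_1$ has $p$-power order, and the map induced on $V_2$ has a fixed point. So $\sigma$ has a cycle $Z_0$ whose length $q$ is a power of $p$ and divides every cycle length of $\sigma$. Choose the origin on $Z_0$. Then $\sigma^q=A^q$, and
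\[Z_0\subseteq\ker(A^q-1)=\ker(A-1)^q.\]

If the $q$-th powers of the elements of $E$ are all $T$-conjugate, then by \eqref{fix} all non-derangements in $Ny^*\sigma$ are $N$-conjugate, and \eqref{goal} holds. Suppose that they are not. We show by induction on $j\leq q$ that $i\mapsto n_i$ is constant on each coset of $U_j=\ker(A-1)^j$. This is trivial for $j=0$.

Let $1\leq j\leq q$, $c\in V$ and $v\in U_j$, and put $\tau(x)=c+A(x-c)$. Then $\tau$ fixes $c$. Its cycle through $c+v$ has length dividing $q$ and lies in $c+v+U_{j-1}$, where $n_i$ is constant by induction. Lemma~\ref{link}(ii), applied to $(n_iy)\tau$, gives $n_c=n_{c+v}$. This completes the induction, and $B=Z_0$ satisfies (B1) and (B2).\qed

\subsection{Proof of Theorem~\ref{rank}}
Let $G$ be primitive of rank at most $5$ and not almost simple. We use the O'Nan--Scott theorem in the form given in \cite{PS}. If $G$ has a regular normal subgroup, then Theorem~\ref{main}(a) applies.

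Suppose that $G$ has type PA or CD. Then $M^\ell\leq G\leq L\wr S_\ell$ with $\ell\geq2$, where $L$ is primitive with socle $M$. If $L$ has rank $s$, the rank of $G$ is at least $\binom{s+\ell-1}{\ell}\geq\binom{s+1}{2}$. Hence $s=2$, and Theorem~\ref{main}(b) applies.

Finally, suppose that $G$ has type SD, with socle $T^k$. To a point $(t_1,\dots,t_k)\delta$, with $t_i\in T$, attach two numbers: the number of distinct $t_i$, and the order of $\langle t_it_j^{-1}:1\leq i,j\leq k\rangle$. This pair is well defined and is invariant under $W_\delta$. The order of $T$ has at least three prime divisors, two of them odd. If $k\geq3$, the pair takes the value $(1,1)$, the value $(2,p)$ for every prime divisor $p$, and the value $(3,p)$ for every odd prime divisor $p$. The rank would then be at least $6$. So $k=2$, and Theorem~\ref{main}(c) applies.

The assertion about rank $6$ is Example~\ref{ex:6}.\qed

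\section{Some groups failing the EKR-module property.}

\subsection{Proof of Theorem~\ref{counter}}
Let $T=\PSL(2,11)$. The element $3\in\F_{11}^\times$ has order $5$; let $z\in T$ be the image of $\mathrm{diag}(3,3^{-1})$. The averaging argument in the next lemma is the one behind Chambers' relation for Harper's operator \cite{Ch}.

\begin{lemma}\label{fifth}
For all $u\in T$ and $e\not\equiv0\pmod5$, the element $\prod_{i=0}^4(z^{ei}u)$ is a fifth power in $T$.
\end{lemma}
\begin{proof}
Lift $u$ to $\SL(2,11)$, index its rows and columns by $\pm1$, and put $\xi=3^e$. The trace of the lifted product is
\[\sum_{\epsilon\in\{\pm1\}^{\Z/5}}\xi^{\sum_i i\epsilon_i}\prod_i u_{\epsilon_i,\epsilon_{i+1}}.\]
A cyclic shift of $\epsilon$ multiplies its term by $\xi^{\sum_i\epsilon_i}$. For non-constant $\epsilon$ this is a non-trivial fifth root of unity, so the terms in each such orbit cancel. The trace is therefore $u_{1,1}^5+u_{-1,-1}^5$, which lies in $\{0,\pm1,\pm2\}$.

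An element of $T$ whose order is divisible by $5$ has order $5$, and its lifts have trace $\pm3$ or $\pm4$. So the product has order prime to $5$, and is a fifth power.
\end{proof}

\emph{The case $j=0$.}
Let $L=T^5\rtimes\langle\sigma\rangle\leq W(T,5)$, where $\sigma$ is the shift $i\mapsto i+1$ of $\Z/5$. This group is primitive of type SD and has the EKR property. Its point stabilizer is $H_0=D_0\times\langle\sigma\rangle$, where $D_0=\{t^*:t\in T\}$. Put
\[a=(1,z,z^2,z^3,z^4),\qquad S_0=aD_0\cup(H_0\setminus D_0).\]
For $h=u^*\sigma^e\in H_0\setminus D_0$, the cycle product of $a^{-1}h$ is the element in Lemma~\ref{fifth}. By \eqref{fix}, $a^{-1}h$ fixes a point. For $d\in D_0$, the element $(ad)^{-1}h$ is conjugate to $a^{-1}(hd^{-1})$, so it fixes a point too. Hence $S_0$ is intersecting. It is maximum since $|S_0|=|H_0|$.

The group $T$ has an irreducible module $U$ of dimension $5$ with the following character $\chi$ \cite{Atlas}, where $b=(-1+\sqrt{-11})/2$.
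\[
\begin{array}{c|ccccccc}
\text{element order}&1&2&3&5&6&11&11\\
\text{number of elements}&1&55&110&264&110&60&60\\\hline
\chi&5&1&-1&0&1&b&\bar b
\end{array}
\]
Let $\rho_0$ be the natural representation of $L$ on $U^{\otimes5}$, and let $U_0$ be the space of vectors fixed by $D_0$. Since $b^5+\bar b^5=-31$ and $b+\bar b=-1$, we get
\begin{align*}
\dim U_0&=\frac1{660}\sum_{t\in T}\chi(t)^5=\frac{3125+55-110+110-1860}{660}=2,\\
\tr(\sigma|_{U_0})&=\frac1{660}\sum_{t\in T}\chi(t^5)=\frac{5+55-110+1320+110-60}{660}=2.
\end{align*}
So $\sigma$ acts trivially on $U_0$, and $H_0$ fixes $U_0$ pointwise. The pointwise stabilizer of $U_0$ is a proper subgroup of $L$, because $T^5$ fixes no non-zero vector. As $H_0$ is maximal, this stabilizer equals $H_0$. In particular, $a$ does not fix $U_0$ pointwise.

Let $\rho$ be the product of $\rho_0$ with a non-trivial linear character of $L/T^5$. Under $\rho$, the element $\sigma$ acts on $U_0$ as a scalar different from $1$, so $\rho(H_0)=0$. The image of $\rho(D_0)$ is $U_0$, and therefore
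\[\rho(S_0)=\rho(H_0)+(\rho(a)-1)\rho(D_0)\neq0.\]
By Lemma~\ref{crit}, $L$ fails the EKR-module property.

\smallskip
\emph{The case $j\geq1$.}
Put $m=5^j$, $N=T^{\Z/5m}$ and $G=N\rtimes\langle\tau\rangle$, where $\tau$ is the shift. Let
\[D=\{x\in N:x_{i+m}=x_i\text{ for all }i\},\qquad H=D\rtimes\langle\tau\rangle.\]
A $\tau$-invariant subgroup between $D$ and $N$ is a product of diagonal subgroups. It corresponds to a $\tau$-invariant partition refining the residue classes modulo $m$. These classes have prime size, so $H$ is maximal. Thus $G$ is primitive of type CD on the cosets of $H$. Grouping the coordinates modulo $m$ embeds $G$ in $L\wr C_m$ in product action, with $H\leq H_0\wr C_m$. The regular subgroup $(T^4)^m$ gives the EKR property.

Let $\tilde a=(a,1,\dots,1)\in L^m$ and $S=\tilde aD\cup(H\setminus D)$. Every non-trivial subgroup of $\langle\tau\rangle$ contains $\tau^m$. So for $h\in H\setminus D$, all cycle products of $h$ in $L\wr C_m$ lie in $H_0\setminus D_0$. Those of $\tilde a^{-1}h$ are the same, except that the one starting at the first coordinate is multiplied on the left by $a^{-1}$. By (W1) and the case $j=0$, the element $\tilde a^{-1}h$ fixes a point. As before, $S$ is a maximum intersecting set.

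Let $G_1=N\langle\tau^m\rangle\leq L^m$. If $\ch_S$ were a combination of canonical vectors of $G$, then $\ch_{S\cap G_1}$ would be a combination of canonical vectors of $G_1$. Let $\tilde\rho$ be the composite of $\rho$ with the first projection $G_1\to L$. Then
\[\tilde\rho(H\cap G_1)=|T|^{m-1}\rho(H_0)=0,\qquad\tilde\rho(S\cap G_1)=|T|^{m-1}\rho(S_0)\neq0,\]
contrary to Lemma~\ref{crit}.\qed

\subsection{Proof of Theorem~\ref{nil}}
Let $V$ be the space of functions $\F_p^2\to\F_p$ with basis $1,x,y,xy$, and let $A=\F_p^2$ act on $V$ by translation. The group $G=V\rtimes A$ has order $p^6$ and lower central series $G>\langle1,x,y\rangle>\langle1\rangle>0$, so it has class $3$. Consider the subspaces
\[H=\langle x,y,xy+1\rangle,\qquad K=\langle x,y,xy\rangle,\]
and let $G$ act on the $p^3$ cosets of $H$. The constant functions and $A$ generate a regular subgroup, so $G$ has the EKR property.

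Let $f\in V$, and let $c$ be its coefficient of $xy$. Translation does not change $c$, and $f\in H$ if and only if $f(0,0)=c$. So $f$ is conjugate into $H$ whenever it takes the value $c$. A non-zero $f\in K$ is non-constant and affine in each variable, so it takes every value. Hence $K$ is intersecting, and it is maximum since $|K|=|H|$.

Let $\rho$ be the representation of $G$ on $\mathbb{C}^{\F_p^2}$ in which $A$ translates the coordinates and $f\in V$ multiplies the coordinate $(s,t)$ by $\exp(2\pi\sqrt{-1}\,f(s,t)/p)$. The functions in $H$ have no common zero, so $\rho(H)=0$. The functions in $K$ all vanish at the origin, so $\rho(K)\neq0$. Lemma~\ref{crit} completes the proof.\qed

\end{document}
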